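# Gaussian fluctuations of Betti numbers over determinantal point processes and Gaussian zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yogeshwaran and Adler showed that, in the thermodynamic regime, the mean Betti numbers of Čech and Vietoris–Rips complexes over a stationary point process grow like the volume. Laws of large numbers followed, and central limit theorems for Poisson, binomial and certain Gibbs processes. We prove variance asymptotics and a joint central limit theorem for Betti numbers and persistent Betti numbers over stationary determinantal processes with continuous Hermitian kernels, and over the zeros of the Gaussian entire function. Every radius is allowed, and no decay of the kernel is assumed. For translation invariant kernels, the Ginibre process and the Gaussian zeros, the limiting covariance matrix of the Betti numbers is positive definite. The determinantal results follow from a general theorem on stabilizing functionals.

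## 1. Introduction

The topology of random geometric complexes was first studied for independent points [15]. Yogeshwaran and Adler [25] opened the subject to stationary point processes, with determinantal processes and the zeros of the Gaussian entire function (GEF) as leading examples. Their main result in the thermodynamic regime, [25, Theorem 4.2], says that the mean Betti numbers in a window of volume $n$ are $\Theta(n)$. This paper determines the fluctuations for these examples.

**Definition 1.1 (Čech and Vietoris–Rips complexes).** For a finite set $\sigma\subset\mathbb R^d$, let $t_{\mathcal C}(\sigma)$ be the diameter of the smallest closed ball containing $\sigma$, and let $t_{\mathcal R}(\sigma)$ be the diameter of $\sigma$. The Čech complex $\mathcal C(X,r)$ consists of the nonempty $\sigma\subset X$ with $t_{\mathcal C}(\sigma)\le r$. The Vietoris–Rips complex $\mathcal R(X,r)$ is defined in the same way from $t_{\mathcal R}$.

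Homology is taken over a fixed field. For $0<r\le r'$, the persistent Betti number $\beta_k^{r,r'}$ is the rank of the map from the $k$th homology at radius $r$ to that at radius $r'$. The Betti number $\beta_k$ is the case $r=r'$.

Work since [25] has followed two lines. The first treats the Betti numbers themselves. Yogeshwaran, Subag and Adler [26] proved a strong law for ergodic processes, concentration of $\beta_0$ for determinantal processes, and central limit theorems for Poisson and binomial processes. Extensions to persistent Betti numbers are in [11, 16]. Central limit theorems for classes of Gibbs processes are due to Hirsch, Otto and Svane [12, 13] and to Tada [23].

The second line reaches determinantal processes or the GEF zeros, but needs quantitative locality of the statistic. Błaszczyszyn, Yogeshwaran and Yukich [5] treat sums of rapidly stabilizing scores when correlations decay fast. See [22] for determinantal processes and [7] for rates of convergence. These theorems take a lower bound on the variance as a hypothesis. Betti numbers are not known to be local enough at all radii, since cycles can be long, and the topological application in [3] counts only features of bounded size. Variance lower bounds of volume order were recently obtained for pair statistics of projection determinantal processes [4, 9].

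To our knowledge, a central limit theorem at all radii was not known even for the number of components over the Ginibre process.

### 1.1. Some notation

Throughout, $d\ge2$, $B_x(r)$ is the closed ball of radius $r$ about $x$, and $X(B)$ is the number of points of $X$ in $B$. Put
$$W_n=[-n^{1/d}/2,\,n^{1/d}/2]^d,\qquad \Phi_n=\Phi\cap W_n .$$
Constants $C$ may change from line to line. A sequence $(X_n)$ is *asymptotically normal with variance* $\sigma^2\in[0,\infty)$ if
$$n^{-1}\mathsf{Var}(X_n)\to\sigma^2\qquad\text{and}\qquad n^{-1/2}(X_n-\mathbb EX_n)\Rightarrow N(0,\sigma^2).$$

### 1.2. The main result

**Theorem 1.2.** *Let $\Phi$ be a stationary determinantal process with a continuous Hermitian kernel, or the zero set of the GEF.*

*(1) Every finite linear combination of persistent Betti numbers of the Čech and Vietoris–Rips complexes on $\Phi_n$, with fixed radii, is asymptotically normal.*

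*(2) Suppose that $\Phi$ has a translation invariant kernel, or is the Ginibre process, or is the zero set of the GEF. Fix any $r>0$. Let $\boldsymbol\beta_n$ be either $(\beta_k(\mathcal C(\Phi_n,r)))_{0\le k\le d-1}$ or $(\beta_k(\mathcal R(\Phi_n,r)))_{0\le k\le k_0}$, with $k_0$ arbitrary. Then there is a positive definite matrix $\Sigma$ such that*
$$n^{-1}\mathsf{Cov}(\boldsymbol\beta_n)\to\Sigma,\qquad n^{-1/2}(\boldsymbol\beta_n-\mathbb E\boldsymbol\beta_n)\Rightarrow N(0,\Sigma).$$

Theorems 3.2 and 4.4 give a general criterion for positive variance, which also applies to persistent Betti numbers. Theorem 4.3 treats radii $r_n\to r$ in the determinantal case. We obtain no rates of convergence, and we do not treat general negatively associated processes.

### 1.3. Some consequences for topological data analysis

Theorem 1.2 justifies Gaussian asymptotics for tests based on Betti numbers under these repulsive models, without discarding large features or locating percolation thresholds. It also shows that repulsion does not lower the order of topological noise. For the Ginibre process and the GEF zeros, the number of points in $W_n$ has variance $o(n)$, while each Betti number in part (2) has variance of order $n$.

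Section 2 collects what we need about point processes. Section 3 proves the general theorem for determinantal processes. Section 4 applies it to Betti numbers and then treats the GEF. The Appendix contains an estimate on small values of the GEF.

## 2. Point processes

### 2.1. Determinantal processes

A determinantal process has joint intensities $\rho^{(m)}(x_1,\dots,x_m)=\det[K(x_i,x_j)]$. We assume that $K$ is continuous and Hermitian, with $0\le K\le I$ on $L^2(\mathbb R^d)$, and that the process is stationary. We scale so that $K(x,x)=1$. Then $\rho^{(m)}\le1$, so counts in bounded sets have all moments. We use two known facts.

* *Negative association* [17, Theorem 3.7]. Bounded increasing functions of the restrictions of $\Phi$ to two disjoint sets have nonpositive covariance. Truncation extends this to square integrable functions.
* *Mixture representation* [14, Theorem 4.5.3]. Suppose that $K=\sum_j\lambda_j\varphi_j\otimes\bar\varphi_j$ on a cube $W$, with $\varphi_j$ orthonormal in $L^2(W)$. Then $\Phi\cap W$ is obtained by drawing independent Bernoulli$(\lambda_j)$ variables $I_j$ and sampling the determinantal process with kernel $\sum_jI_j\varphi_j\otimes\bar\varphi_j$.

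Say that $\Phi$ has *full support* if $\rho^{(m)}>0$ at all tuples of distinct points and $\mathbb P\{\Phi(Q)=0\}>0$ for every cube $Q$.

Every translation invariant kernel gives full support. Such a kernel has the form $K(x,y)=\int\phi(\xi)e^{2\pi i(x-y)\cdot\xi}d\xi$, with $0\le\phi\le1$ and $\int\phi=1$. A nonzero trigonometric polynomial vanishes only on a null set, so $[K(x_i,x_j)]$ is positive definite at distinct points. The void probability of $Q$ is $\prod_j(1-\lambda_j)$, with $\sum_j\lambda_j=|Q|$. An eigenvalue $1$ would give a nonzero function supported in $Q$ whose Fourier transform vanishes off $\{\phi=1\}$. That set has finite measure and the transform is real analytic, so this is impossible.

The Ginibre kernel is that of the projection onto the square integrable functions $g(z)e^{-\pi|z|^2/2}$ with $g$ entire. These interpolate arbitrary values at finitely many points, and no nonzero one has compact support. So the Ginibre process also has full support.

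**A finite model.** Fix a closed cube $W$. The partial sums $K_N=\sum_{j\le N}\lambda_j\varphi_j\otimes\bar\varphi_j$ converge uniformly to $K$ on $W^2$, by Mercer's theorem. (If the rank is finite, let $N$ be the rank.) Give $E=W\sqcup\{1,\dots,N\}$ Lebesgue measure plus counting measure, and set
$$\psi_j=\sqrt{\lambda_j}\,\varphi_j\mathbf 1_W+\sqrt{1-\lambda_j}\,\mathbf 1_{\{j\}},\qquad \Psi(x_1,\dots,x_N)=\frac{\det[\psi_j(x_i)]}{\sqrt{N!}} .$$
The $\psi_j$ are orthonormal, so $|\Psi|^2$ is a probability density on $E^N$. Under this density, the coordinates that fall in $W$ form a determinantal process $\Phi^N$ with kernel $K_N$.

By the mixture representation, $\Phi^N$ has the law of $\Phi\cap W$ conditioned on $\{I_j=0\text{ for all }j>N\}$. This event has probability tending to one. Hence
$$\mathbb E\,G(\Phi^N)\to\mathbb E\,G(\Phi\cap W)\quad\text{whenever }G(\Phi\cap W)\text{ is integrable}.\tag{2.1}$$

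### 2.2. Zeros of the Gaussian entire function

The GEF is $f(z)=\sum_j\xi_jz^j/\sqrt{j!}$, with independent standard complex Gaussian coefficients. Its zeros are almost surely simple and form a stationary process. Each joint intensity of this process is bounded [18].

For an entire function $g$, write $g^*(z)=|g(z)|e^{-|z|^2/2}$. The map $(\tau_ag)(z)=e^{z\bar a-|a|^2/2}g(z-a)$ translates both $g^*$ and the zeros of $g$ by $a$.

For $v\in\mathbb Z^2\subset\mathbb C$, call $\square_v=v+[0,1)^2$ a *cell*. Given a complex white noise $\mathcal W$, put
$$f_v(z)=\pi^{-1/2}\int_{\square_v}e^{z\bar w-|w|^2/2}\,d\mathcal W(w),\qquad f_\Lambda=\sum_{v\in\Lambda}f_v,\qquad \square_\Lambda=\bigcup_{v\in\Lambda}\square_v .$$
The $f_v$ are independent Gaussian entire functions, and $\mathbb E f_\Lambda^*(z)^2=\pi^{-1}\int_{\square_\Lambda}e^{-|z-w|^2}dw$. The mean value inequality for $\tau_{-z}g$ gives $g^*(z)\le C\int_{B_z(1)}g^*$. Therefore
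$$\Big\|\sup_{\square_u}f^*_\Lambda\Big\|_4\le Ce^{-\operatorname{dist}(u,\Lambda)^2/4}.\tag{2.2}$$

The sum of all the $f_v$ has covariance $e^{z\bar z'}$, and we take it as our $f$. Comparing covariances also shows that $(\tau_af_v)_v$ and $(f_{v+a})_v$ have the same law for $a\in\mathbb Z^2$. Thus the construction is invariant under lattice translations.

### 2.3. Three technical lemmas

In the finite model, let $\Pi_i$ be the orthogonal projection onto the span of $\psi_1,\dots,\psi_N$, acting on the $i$th variable in $L^2(E^N)$. The first lemma is the familiar counting of excited fermions.

**Lemma 2.1.** *If $\Theta\in L^2(E^N)$ is antisymmetric and $\Pi_1\Theta'=\Theta'$, then*
$$\|\Theta-\langle\Theta,\Psi\rangle\Psi\|^2\le N\|\Theta-\Theta'\|^2 .$$

The condition on $\Theta'$ holds whenever $\Theta'$ is the image of $\Psi$ under a bounded operator acting only on $x_2,\dots,x_N$.

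*Proof.* Extend $(\psi_j)$ to an orthonormal basis of $L^2(E)$. The normalized determinants $\Psi_J$ formed from $(\psi_j)_{j\in J}$, $|J|=N$, are an orthonormal basis of the antisymmetric functions. The operator $\sum_i(I-\Pi_i)$ multiplies $\Psi_J$ by $|J\setminus\{1,\dots,N\}|$, which is at least $1$ unless $\Psi_J=\Psi$. So the left side is at most
$$\sum_i\|(I-\Pi_i)\Theta\|^2=N\|(I-\Pi_1)\Theta\|^2=N\|(I-\Pi_1)(\Theta-\Theta')\|^2.\qquad\blacksquare$$

For $x\in X$ write $D_xG(X)=G(X)-G(X\setminus\{x\})$. Next comes a Poincaré inequality. On a finite ground set it can also be deduced from the spectral gap bound in [1].

**Lemma 2.2.** *Let $\Phi$ be determinantal and let $G(\Phi\cap W)$ be square integrable. Then*
$$\mathsf{Var}\,G(\Phi\cap W)\le\mathbb E\sum_{x\in\Phi\cap W}\big(D_xG(\Phi\cap W)\big)^2 .$$

*Proof.* Truncating $G$ does not increase $|D_xG|$, so assume that $G$ is bounded. Apply Lemma 2.1 to
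$$\Theta=G(\{x_1,\dots,x_N\}\cap W)\Psi,\qquad \Theta'=G(\{x_2,\dots,x_N\}\cap W)\Psi .$$
This gives the inequality for $\Phi^N$. Now use (2.1). $\blacksquare$

**Lemma 2.3.** *Suppose that $(X_{n,L})_n$ is asymptotically normal for each $L$, and that*
$$\lim_{L\to\infty}\limsup_{n\to\infty}n^{-1}\mathsf{Var}(X_n-X_{n,L})=0.$$
*Then $(X_n)$ is asymptotically normal.*

*Proof.* Let $\sigma_L^2$ be the limiting variances and let $\varepsilon_L^2$ be the displayed upper limit. Every limit point of $(n^{-1}\mathsf{Var}X_n)^{1/2}$ is within $\varepsilon_L$ of $\sigma_L$. So this sequence has a finite limit $\sigma$, and $\sigma_L\to\sigma$. The characteristic functions at $\theta$ of the two centered and scaled variables differ by at most $|\theta|\varepsilon_L+o(1)$. $\blacksquare$

## 3. Stabilizing functionals of determinantal processes

### 3.1. Admissible functionals

**Definition 3.1.** Let $H$ be a real, measurable, translation invariant function on finite subsets of $\mathbb R^d$, with $H(\varnothing)=0$. It is *admissible* if the following hold for some $c,s>0$ and some integer $p\ge1$.

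* (A1) $|D_xH(X)|\le c\,X(B_x(s))^p$ for $x\in X$.
* (A2) For every locally finite $X$ and $x\in X$, there is a positive integer $R$ such that $D_xH(Y)$ is the same for all finite $Y$ with $X\cap B_x(R)\subset Y\subset X$. Let $R(x,X)$ be the least such integer.
* (A3) $H(X\cup Y)=H(X)+H(Y)$ whenever $\operatorname{dist}(X,Y)>s$.

We call $H$ *nontrivial* if, for some $m$, $H(\{x_1,\dots,x_m\})\ne mH(\{0\})$ on a set of positive Lebesgue measure.

**Theorem 3.2.** *Let $\Phi$ be a determinantal process as in Section 2.1, and let $H$ be admissible.*

*(1) $H(\Phi_n)$ is asymptotically normal with some variance $\sigma^2$.*

*(2) If $\Phi$ has full support and $H$ is nontrivial, then $\sigma^2>0$.*

**Remark 3.3.** (1) No tail bound on $R(x,\Phi)$ is required. Part (1) is thus a determinantal counterpart of the Poisson theorem of Penrose and Yukich [20].

(2) If $H$ is trivial, then $H(\Phi_n)=H(\{0\})\Phi(W_n)$ almost surely. So, under full support, multiples of the point count are the only admissible statistics that can have variance $o(n)$.

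(3) The subgraph and component counts of [25], at a fixed radius, are admissible.

### 3.2. The normal limit

For an integer $L$, call $Q_v=Lv+[0,L)^d$, $v\in\mathbb Z^d$, a *block*. Put
$$Y_v=H(\Phi\cap Q_v),\qquad H_{n,L}=\sum_{v:\,Q_v\subset W_n}Y_v .$$
We approximate $H(\Phi_n)$ by $H_{n,L}$ using a Poincaré inequality, as Trinh [24] does for Poisson processes. We then treat $H_{n,L}$ by Newman's method [19].

*Proof of Theorem 3.2(1).* **Step 1: approximation by blocks.** We claim that
$$\lim_{L\to\infty}\limsup_{n\to\infty}n^{-1}\mathsf{Var}\big(H(\Phi_n)-H_{n,L}\big)=0.\tag{3.1}$$
Write the difference as $G(\Phi_n)$. By (A1), $(D_xG)^2\le w_x:=4c^2\Phi(B_x(s))^{2p}$.

Fix $\ell$. By (A2), $D_xG=0$ if $R(x,\Phi)\le\ell$ and $B_x(\ell)$ lies in a block contained in $W_n$. The second condition fails on a subset of $W_n$ of volume at most $2d\ell n/L+o(n)$. By Lemma 2.2 and stationarity, the upper limit in (3.1) is at most
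$$\mathbb E\sum_{x\in\Phi\cap[0,1)^d}w_x\Big(\mathbf 1[R(x,\Phi)>\ell]+\frac{2d\ell}{L}\Big).$$
Let $L\to\infty$ and then $\ell\to\infty$. Dominated convergence gives (3.1).

**Step 2: covariances between blocks.** Let $g,\hat g$ be square integrable functions of the configuration in one bounded set, and let $h,\hat h$ be such functions for a disjoint bounded set. Suppose that $|D_xg|\le D_x\hat g$ and $|D_xh|\le D_x\hat h$. Then $\hat g\pm g$ and $\hat h\pm h$ are increasing. Negative association gives
$$\mathsf{Cov}(\hat g+g,\hat h\pm h)+\mathsf{Cov}(\hat g-g,\hat h\mp h)\le0,$$
which says that
$$|\mathsf{Cov}(g,h)|\le-\mathsf{Cov}(\hat g,\hat h).\tag{3.2}$$

Fix $L$ and put $Z_v=c\,\Phi(Q_v)^{p+1}$, so that $|D_xY_v|\le D_xZ_v$. For $v\ne0$ let $\gamma(v)=-\mathsf{Cov}(Z_0,Z_v)\ge0$. Sums of the $Z_v$ over large cubes have nonnegative variance, and therefore $\sum_{v\ne0}\gamma(v)\le\mathsf{Var}Z_0$.

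By (3.2), the series $\tau^2=\sum_v\mathsf{Cov}(Y_0,Y_v)$ converges absolutely. Hence $n^{-1}\mathsf{Var}H_{n,L}\to\tau^2/L^d$, and any sum of $o(n)$ distinct $Y_v$ has variance $o(n)$.

**Step 3: normality of block sums.** Group the blocks in $W_n$ into cubes of $b^d$ blocks, and discard the $o(n)$ blocks left over. Let $S_1,S_2,\dots$ be the centered sums of the $Y_v$ over these cubes. Apply (3.2) to the real and imaginary parts of the exponentials, splitting off one cube at a time. This gives
$$\Big|\mathbb Ee^{i\theta\sum_jS_j/\sqrt n}-\prod_j\mathbb Ee^{i\theta S_j/\sqrt n}\Big|\le4\theta^2L^{-d}\sum_{v\ne0}\gamma(v)\min\{1,d|v|/b\}.$$
The $S_j$ are identically distributed, so the product tends to $\exp(-\theta^2\mathsf{Var}S_1/(2b^dL^d))$ as $n\to\infty$. As $b\to\infty$, the right side tends to $0$ and $b^{-d}\mathsf{Var}S_1\to\tau^2$. Thus $H_{n,L}$ is asymptotically normal, and Lemma 2.3 completes the proof. $\blacksquare$

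### 3.3. The variance lower bound

For Poisson processes, one bounds variances from below by changing the configuration independently in many cubes. We make such changes to $\Psi$ instead, and use Lemma 2.1 in place of independence. The final use of the Cauchy–Schwarz inequality is in the spirit of uncertainty principle bounds in many-body physics [21].

*Proof of Theorem 3.2(2).* **Step 1: a local pattern.** Take $m$ as in the definition of nontriviality, and put $h(\xi)=H(\{\xi_1,\dots,\xi_m\})$. By (A1), $h$ is bounded. By (A3), it equals $mH(\{0\})$ on widely separated tuples, so it is not almost everywhere constant. The space of tuples of distinct points is connected. It therefore contains a point $a=(a_1,\dots,a_m)$ with no neighborhood on which $h$ is almost everywhere constant.

Choose a half-open cube $Q$ containing each $a_j$ at distance more than $s+1$ from its complement. Put
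$$q=\mathbb P\{\Phi(Q)=0\},\qquad b=q\rho^{(m)}(a)/4>0 .$$
Choose $\delta\in(0,1)$ so small that the balls $B_{a_j}(\delta)$ are disjoint and, with $U=\prod_jB_{a_j}(\delta)$,
$$q\rho^{(m)}\ge3b\ \text{ on }U,\qquad 2-2|K(x,y)|\le\frac b{4m^2}\ \text{ for }|x-y|\le\delta.\tag{3.3}$$
The second condition can be met because $|K(x,y)|^2=1-\rho^{(2)}(x,y)$ is a continuous function of $x-y$. Put
$$\alpha^2=\int_U\int_U(h(\xi)-h(\eta))^2\,d\xi\,d\eta>0 .$$

Place $\nu\sim n/|Q|$ disjoint translates of $Q$ in $W_n$, each with its translated balls. From now on $Q$ denotes any one of them, and $U$ its product of balls. By stationarity, (3.3) holds for each.

We work in the finite model on $W=W_n$, with $n$ fixed and $N$ large. Full support makes the rank infinite. Multiplying all the $\psi_j$ by one function of modulus one leaves $|\Psi|^2$ and Lemma 2.1 unchanged. We use this freedom to arrange that $K_N(x,y)\ge0$ whenever $x$ lies in one of the balls and $y$ is its center.

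**Step 2: nearby patterns overlap.** For $\xi\in U$ and $z\in E^{N-m}$ define
$$v_\xi(z)=\sqrt{\frac{N!}{(N-m)!}}\,\Psi(\xi,z),\qquad J(\xi,\eta)=\operatorname{Re}\int_{(E\setminus Q)^{N-m}}v_\xi\bar v_\eta .$$
We claim that, for large $N$,
$$J(\xi,\eta)\ge b\qquad\text{for all }\xi,\eta\in U.\tag{3.4}$$
Laplace's expansion gives
$$v_\xi=\sum_{A\subset\{1,\dots,N\},\ |A|=m}\pm\det[\psi_j(\xi_i)]_{i\le m,\,j\in A}\ \Psi_{A^c}.\tag{3.5}$$
Here $\Psi_{A^c}$ is the normalized determinant of the remaining $N-m$ functions, and the sign depends only on $A$.

Let $k_x=(\psi_j(x))_{j\le N}$. For $x\in W_n$ this vector has norm at most $1$. The minors in (3.5) are the coordinates of $k_{\xi_1}\wedge\dots\wedge k_{\xi_m}$. Changing one factor at a time gives $\|v_\xi-v_\eta\|\le\sum_j\|k_{\xi_j}-k_{\eta_j}\|$. If $x$ lies in a ball with center $y$, then for large $N$,
$$\|k_x-k_y\|^2\le2-2|K_N(x,y)|\le b/(2m^2).$$
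Hence $\|v_\xi-v_\eta\|^2\le2b$.

To bound $J(\xi,\xi)$, make a unitary change of $\psi_1,\dots,\psi_N$ that diagonalizes their Gram matrix on $E\setminus Q$. This multiplies $\Psi$ by a constant of modulus one. Let $\gamma_j\in[0,1]$ be the diagonal entries. The restrictions of the $\Psi_{A^c}$ to $(E\setminus Q)^{N-m}$ are now orthogonal, with squared norms
$$\prod_{j\notin A}\gamma_j\ge\prod_{j}\gamma_j=\mathbb P\{\Phi^N(Q)=0\}.$$
By (3.5), the Cauchy–Binet formula, (2.1) and (3.3),
$$J(\xi,\xi)\ge\mathbb P\{\Phi^N(Q)=0\}\det[K_N(\xi_i,\xi_j)]\ge2b$$
for large $N$. Now (3.4) follows from $2J(\xi,\eta)\ge J(\xi,\xi)+J(\eta,\eta)-\|v_\xi-v_\eta\|^2$.

**Step 3: a test vector.** Define an operator $T_Q$ on $L^2(E^N)$ as follows. Suppose that $x\in E^N$ has exactly $m$ coordinates in $Q$, one in each ball. Let $\xi\in U$ list these coordinates in the order of the balls, and let $x^\eta$ be the result of replacing each $\xi_j$ by $\eta_j$. Set
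$$(T_Qg)(x)=\int_U(h(\xi)-h(\eta))\,g(x^\eta)\,d\eta .$$
For all other $x$, set $(T_Qg)(x)=0$.

The Hilbert–Schmidt bound on $L^2(U)$ gives $\|T_Q\|\le\alpha$. Also, $T_Q$ commutes with permutations of the coordinates. Let $T'_Q$ be defined by the same rule applied to $x_2,\dots,x_N$ only, with $x_1$ held fixed. It too has norm at most $\alpha$.

Put $\Theta=\sum_QT_Q\Psi$ and $\Theta'=\sum_QT'_Q\Psi$. Then $\Theta$ is antisymmetric and $\Pi_1\Theta'=\Theta'$. The function $(T_Q-T_Q')\Psi$ vanishes unless $x_1\in Q$, so these functions have disjoint supports. Both operators commute with multiplication by $\mathbf 1[x_1\in Q]$. Lemma 2.1 therefore gives
$$\|\Theta-\langle\Theta,\Psi\rangle\Psi\|^2\le4\alpha^2\sum_QN\|\mathbf 1[x_1\in Q]\Psi\|^2=4\alpha^2\sum_Q\mathbb E\Phi^N(Q)\le4\alpha^2\nu|Q|.\tag{3.6}$$

**Step 4: correlation with $H$.** Let $F(x)=H(\{x_1,\dots,x_N\}\cap W_n)-\mathbb EH(\Phi^N)$. Then $F\Psi\perp\Psi$ and $\|F\Psi\|^2=\mathsf{Var}H(\Phi^N)$.

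For $\xi\in U$ and $z\in(E\setminus Q)^{N-m}$, (A3) gives $F(\xi,z)=h(\xi)+F_0(z)$ for some function $F_0$. There are $N!/(N-m)!$ ways to place $\xi$ among the coordinates, so
$$\operatorname{Re}\langle T_Q\Psi,F\Psi\rangle=\int_{(E\setminus Q)^{N-m}}\int_U\int_U\big(h(\xi)+F_0(z)\big)\big(h(\xi)-h(\eta)\big)\operatorname{Re}\big(v_\eta(z)\bar v_\xi(z)\big)\,d\xi\,d\eta\,dz .$$
Symmetrizing in $\xi$ and $\eta$ removes $F_0$ and leaves
$$\frac12\int_U\int_U(h(\xi)-h(\eta))^2J(\xi,\eta)\,d\xi\,d\eta\ge\frac{b\alpha^2}2 .$$
Sum over $Q$, and apply the Cauchy–Schwarz inequality with (3.6). We get $\nu b\alpha^2/2\le2\alpha\sqrt{\nu|Q|}\,\|F\Psi\|$. Letting $N\to\infty$ and using (2.1),
$$\mathsf{Var}H(\Phi_n)\ge\frac{b^2\alpha^2}{16|Q|}\,\nu .\tag{3.7}$$
Since $\nu\sim n/|Q|$, this proves that $\sigma^2>0$. $\blacksquare$

## 4. Betti numbers of random geometric complexes

### 4.1. Topological preliminaries

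A *Betti functional* is a finite real linear combination of persistent Betti numbers of the two complexes. For such a functional, let $s$ be the largest radius involved and let $p-1$ be the largest degree.

Call a set $\sigma$ *relevant* if $2\le|\sigma|\le p+1$, and let $t$ stand for either $t_{\mathcal C}$ or $t_{\mathcal R}$. The functional depends only on the number of points and on which relevant sets satisfy $t(\sigma)\le r$, for the finitely many radii $r$ involved. A configuration is *generic* if $t(\sigma)\ne r$ for all these $\sigma$, $t$ and $r$.

Moving each point by at most $\varepsilon$ changes $t$ by at most $2\varepsilon$. By homogeneity, the measure of $\{(y_2,\dots,y_j):t(\{0,y_2,\dots,y_j\})\le r\}$ is a constant multiple of $r^{d(j-1)}$. So, for fixed $r>0$,
$$\big|\{(y_2,\dots,y_j):|t(\{0,y_2,\dots,y_j\})-r|\le\varepsilon\}\big|=O(\varepsilon).\tag{4.1}$$
In particular, almost every finite configuration is generic.

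The next lemma is essentially in [26, 11]. We include a proof of the form we need.

**Lemma 4.1.** *Betti functionals are admissible.*

*Proof.* Homology is additive over disjoint unions, which gives (A3). Let $\pi$ delete from a chain all faces present at radius $r$. A boundary at radius $r'$ is a cycle at radius $r$ exactly when $\pi$ annihilates it. Thus
$$\beta_k^{r,r'}=\operatorname{rank}\{\sigma\}-\operatorname{rank}\{\partial\sigma\}-\operatorname{rank}\{\partial\sigma'\}+\operatorname{rank}\{\pi\partial\sigma'\},$$
where $\sigma$ runs over the $k$-faces at radius $r$ and $\sigma'$ over the $(k+1)$-faces at radius $r'$.

Each rank has the form $\dim V(Y)$, with $V(Y)=\operatorname{span}\{u_\sigma:\sigma\subset Y\}$. The vector $u_\sigma$ depends only on $\sigma$, and it vanishes unless $|\sigma|\le p+1$ and $\operatorname{diam}\sigma\le s$. Counting the sets $\sigma$ that contain $x$ gives (A1).

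For (A2), let $V_x$ be the span of the $u_\sigma$ with $x\in\sigma\subset X$. It is finite dimensional. If $X\cap B_x(s)\subset Y\subset X$, then
$$D_x\dim V(Y)=\dim V_x-\dim\big(V_x\cap V(Y\setminus\{x\})\big).$$
The last dimension is a bounded, increasing, integer function of $Y$. It therefore attains its maximum at some $Y=X\cap B_x(R)$. $\blacksquare$

**Lemma 4.2.** *Fix $r>0$. Every linear combination $H=\sum_kc_k\beta_k$ with $(c_k)\ne0$ is nontrivial, both for the Čech complex with $k\le d-1$ and for the Vietoris–Rips complex with $k\le k_0$.*

*Proof.* If $c_0\ne0$, two points at distance less than $r$ give $H=c_0\ne2H(\{0\})$.

Otherwise $H(\{0\})=0$, and $c_k\ne0$ for some $k\ge1$. We use the standard spheres, as in [15]. For the Čech complex, scale a regular $(k+1)$-simplex so that $r$ lies strictly between the values of $t_{\mathcal C}$ on a facet and on the whole simplex. For the Vietoris–Rips complex, scale a regular planar $(2k+2)$-gon so that $r$ lies strictly between its two largest distinct vertex distances. The resulting complex is the boundary of a simplex or of a cross-polytope, and is a $k$-sphere. So $H=c_k$ on a neighborhood of this configuration. $\blacksquare$

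### 4.2. Determinantal processes

*Proof of Theorem 1.2 for determinantal processes.* Part (1) follows from Theorem 3.2(1) and Lemma 4.1. Polarization and the Cramér–Wold device give the two limits in part (2). The processes named there have full support, so Theorem 3.2(2) and Lemma 4.2 show that $\Sigma$ is positive definite. $\blacksquare$

The radius may also vary with $n$, as it does in [25].

**Theorem 4.3 (Thermodynamic regime: $r_n\to r$).** *Let $\Phi$ be determinantal with full support. Let $\beta_k(\Phi_n,r)$ be a Čech Betti number with $k\le d-1$, or any Vietoris–Rips Betti number. If $r_n\to r\in(0,\infty)$, then $\mathsf{Var}\,\beta_k(\Phi_n,r_n)=\Theta(n)$.*

*Moreover, for $r$ outside a countable set that does not depend on $(r_n)$, $\beta_k(\Phi_n,r_n)$ is asymptotically normal with the same variance as $\beta_k(\Phi_n,r)$.*

*Proof.* For large $n$, (A1) and (A3) hold with $s=2r$ and fixed $c,p$. Lemma 2.2 gives the upper bound. For the lower bound, choose $Q$, $U$ and $b$ for the radius $r$. The proof of (3.7) applies at radius $r_n$, with $\alpha$ replaced by the corresponding $\alpha_n$. Almost every tuple is generic, so $\alpha_n\to\alpha$ by bounded convergence.

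For the last claim, write $\beta_k=z_k+z_{k+1}-s_{k+1}$, where $z_j$ is the dimension of the space of $j$-cycles and $s_j$ is the number of $j$-faces. Let $\zeta$ be one of these three terms.

The quantity $D_x\zeta(Y,r)$ is nondecreasing in both $Y$ and $r$. For $s_j$ this is clear. For $z_j$, it is the dimension of the space of cycles modulo the cycles avoiding $x$, and enlarging the complex induces an injection of these quotients. Put
$$\mu_\ell(r)=\mathbb E\sum_{x\in\Phi\cap[0,1)^d}D_x\zeta(\Phi\cap B_x(\ell),r).$$
Define $D_x\zeta(\Phi,r)$ and $\mu_\infty(r)$ by letting $\ell\uparrow\infty$. We exclude the countably many discontinuities of the three monotone functions $\mu_\infty$.

Suppose that $|r_n-r|<\varepsilon<r$ and $B_x(\ell)\subset W_n$. Then
$$|D_x\zeta(\Phi_n,r_n)-D_x\zeta(\Phi_n,r)|\le w_x:=D_x\zeta(\Phi,r+\varepsilon)-D_x\zeta(\Phi\cap B_x(\ell),r-\varepsilon).$$
The expected sum of $w_x^3$ over a unit cube is bounded uniformly in $\ell$ and $\varepsilon$. The points within distance $\ell$ of $\partial W_n$ contribute $o(n)$ in Lemma 2.2. That lemma and the Cauchy–Schwarz inequality give
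$$\limsup_n n^{-1}\mathsf{Var}\big(\zeta(\Phi_n,r_n)-\zeta(\Phi_n,r)\big)\le C\big(\mu_\infty(r+\varepsilon)-\mu_\ell(r-\varepsilon)\big)^{1/2}.$$
The right side tends to $0$ as $\ell\to\infty$ and then $\varepsilon\to0$. $\blacksquare$

### 4.3. Zeros of the Gaussian entire function

**Theorem 4.4.** *Let $\Phi$ be the zero set of the GEF and let $H$ be a Betti functional. Then $H(\Phi_n)$ is asymptotically normal. The limiting variance is positive if $H$ is nontrivial.*

Together with Lemma 4.2 and the Cramér–Wold device, this completes the proof of Theorem 1.2.

We resample the white noise, as is done for excursion sets of Gaussian fields in [2]. Resampling one cell moves zeros arbitrarily far away, so we first show that it changes the complexes only locally.

Let $(f_v')$ be an independent copy of $(f_v)$. For finite $\Lambda\subset\mathbb Z^2$, let $\Phi^\Lambda$ be the zero set of $f^\Lambda=f-f_\Lambda+f'_\Lambda$. Let $\Delta_\Lambda$ denote the value of a random variable before this resampling minus its value after. We write $\Delta_v$ for $\Delta_{\{v\}}$, and
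$$\Delta_\Lambda H(S)=H(\Phi\cap S)-H(\Phi^\Lambda\cap S).$$

Put $A=50(p+1)$ and $\delta(z)=(2+|z|)^{-A}$. Let $\mathbb D_x$ be the open disc of radius $\delta(x)$ about $x$. A *matching* of two configurations is a bijection $x\mapsto\tilde x\in\mathbb D_x$ that preserves whether $t(\sigma)\le r$, for all relevant $\sigma$, both choices of $t$ and all radii $r$ of $H$. The functional $H$ takes the same value on a finite set and on its image under a matching.

**Lemma 4.5.** *Let $\Lambda$ be finite, let $S$ be a square, and let $\Gamma$ be the union of $\partial S$ and the boundaries of all cells. There is a random $R\ge1$ with $\mathbb P\{R>\ell\}\le C\ell^{2-A/2}$, where $C$ does not depend on $S$, such that the following hold.*

*(a) If $x\in\Phi$ and $|x|>R$, the closure of $\mathbb D_x$ meets neither $\Gamma$ nor any other disc $\mathbb D_y$, $y\in\Phi$.*

*(b) If $|z|>R-1$ and $z\notin\bigcup_{y\in\Phi}\mathbb D_y$, then $f^*(z)\ge\delta(z)^4>(f^\Lambda-f)^*(z)$.*

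*(c) If $\sigma\subset\Phi\setminus B_0(R)$ is relevant, then $|t(\sigma)-r|>2\max_{x\in\sigma}\delta(x)$ for all radii $r$ of $H$.*

*Proof.* Let $\square_u$ be a cell with $|u|\ge u_0$, where $u_0$ is a large constant, and put $\varepsilon=\delta(u)$. Then $\varepsilon/2\le\delta\le2\varepsilon$ on $B_u(s+4)$. Call $u$ *bad* if the conclusion of (a), (b) or (c) fails for some $x\in\Phi\cap\square_u$, some $z\in\square_u$ outside the discs, or some relevant $\sigma\subset\Phi$ meeting $\square_u$.

The joint intensities are bounded. So first moment bounds and (4.1) show that (a) or (c) fails with probability $O(\varepsilon)$.

A point of $\square_u$ outside the discs is at distance at least $\varepsilon/2$ from $\Phi$. By Lemma A.1, outside an event of probability $O(\varepsilon^{1/2})$, all such points satisfy $f^*(z)>\varepsilon^2/(4e)\ge(2\varepsilon)^4$. The second inequality in (b) fails with probability $O(\varepsilon)$, by (2.2) and Markov's inequality.

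Thus $u$ is bad with probability $O(|u|^{-A/2})$. Take $R=4+\max\{u_0,\ \sup_{u\text{ bad}}|u|\}$. $\blacksquare$

By Rouché's theorem, $f^\Lambda$ has exactly one zero in $\mathbb D_x$ for each $x\in\Phi$ with $|x|>R$. By (b), its other zeros form a set $I'\subset B_0(R+1)$. Put $I=\Phi\cap B_0(R)$. By (c), we have a matching of $\Phi\setminus I$ with $\Phi^\Lambda\setminus I'$. By (a), it moves no point across $\Gamma$.

Write $D_IH(X)=H(X)-H(X\setminus I)$. If $S'$ is $S$ or a block, it follows that
$$\Delta_\Lambda H(S')=D_IH(\Phi\cap S')-D_{I'}H(\Phi^\Lambda\cap S').\tag{4.2}$$
Removing points one at a time and using (A1), we get, for every $L$,
$$|\Delta_\Lambda H(S)|+\sum_w|\Delta_\Lambda H(Q_w)|\le V:=C\big(\Phi(B_0(R+s+1))+\Phi^\Lambda(B_0(R+s+1))\big)^{p+1}.$$
Bounded joint intensities give $\|\Phi(B_0(j))\|_q\le C_qj^2$ for $j\ge1$ and all finite $q$. Splitting according to the value of $\lceil R\rceil$ and using the Cauchy–Schwarz inequality,
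$$\mathbb EV^4\le C\sum_{j\ge1}j^{1-A/4}\,j^{8(p+1)}\le C,\tag{4.3}$$
uniformly in $S$ and $L$. Finally, (4.2) vanishes unless $S'$ meets $B_0(R+1)$. Hölder's inequality and lattice invariance therefore give, for every square $S$,
$$\|\Delta_vH(S)\|_2\le C(1+\operatorname{dist}(v,S))^{-3}.\tag{4.4}$$

*Proof of Theorem 4.4.* We keep the notation $Y_w$ and $H_{n,L}$ of Section 3.2. The Efron–Stein inequality says that $\mathsf{Var}\,G\le\frac12\sum_v\|\Delta_vG\|_2^2$ for square integrable functions $G$ of $(f_v)$.

**Step 1: approximation by blocks.** We prove (3.1). Put $G=H(\Phi_n)-H_{n,L}$.

For locally finite $X$, repeated use of (A2) gives a least integer $R_\ell(X)>\ell$ with the following property. For each $I\subset X\cap B_0(\ell)$, the value $D_IH(Y)$ is the same for all finite $Y$ with $X\cap B_0(R_\ell(X))\subset Y\subset X$.

Suppose that $B_v(\ell')$ lies in a block contained in $W_n$. Translate $v$ to the origin, and use (4.2) with $S$ the translated window. It gives $\Delta_vG=0$ provided that $R+1\le\ell$ and both $R_\ell(\Phi)$ and $R_\ell(\Phi^{\{0\}})$ are at most $\ell'$. By (4.3),
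$$\|\Delta_vG\|_2^2\le C\big(\ell^{2-A/2}+\mathbb P\{R_\ell(\Phi)>\ell'\}\big)^{1/2}.$$
The other $v\in W_n$ number at most $C\ell'n/L+o(n)$, and each contributes at most $C$. By (4.2) and (4.3), the bound (4.4) with $S=W_n$ also holds for $\Delta_vG$, so the $v\notin W_n$ contribute $O(\sqrt n)$ in total. Let $n$, $L$, $\ell'$ and $\ell$ tend to infinity, in that order. This proves (3.1).

**Step 2: normality of block sums.** We use approximation by finitely dependent fields, as in [8]. Fix $L$ and put
$$Y_w^M=\mathbb E\{Y_w\mid f_v:\operatorname{dist}(v,Q_w)\le M\}.$$
This field is stationary, square integrable and finitely dependent. Its sums over the blocks in $W_n$ are therefore asymptotically normal.

Let $e_M(v)=\|\Delta_v(Y_0-Y_0^M)\|_2$. By martingale convergence, $e_M(v)\to0$ as $M\to\infty$. Conditional expectation is a contraction, so $e_M(v)\le2\|\Delta_vY_0\|_2$, which is summable by (4.4). Hence $\varepsilon_M=\sum_ve_M(v)\to0$. The Efron–Stein inequality gives
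$$\mathsf{Var}\sum_{w:\,Q_w\subset W_n}(Y_w-Y_w^M)\le\sum_v\Big(\sum_{w:\,Q_w\subset W_n}e_M(v-Lw)\Big)^2\le n\varepsilon_M^2 .$$
Two applications of Lemma 2.3 show that $H_{n,L}$, and then $H(\Phi_n)$, are asymptotically normal.

**Step 3: moving finitely many zeros.** Now let $H$ be nontrivial. We shall move some zeros while keeping all the others fixed, an idea suggested by the tolerance results of Ghosh and Peres [10].

Choose a generic set $X_0$ of $m$ points with $\kappa=H(X_0)-mH(\{0\})\ne0$. Adding isolated points does not change $\kappa$, so assume that $m>5A+1$. Let $P_0$ be the monic polynomial with root set $X_0$.

As $\lambda\to\infty$, the roots of $P_0+\lambda$, divided by $\lambda^{1/m}$, tend to the $m$th roots of $-1$. Fix $\lambda$ so that the roots of $P_0+\lambda$ are simple and more than $s$ apart. Fix a disc $B$ containing the roots of $P_0$ and of $P_0+\lambda$ at distance more than $s+1$ from its complement.

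Let $\mathcal A$ be the event that $f$ has exactly $m$ zeros in $B$, and that the monic polynomial $P$ with these roots satisfies the following:

* the roots of $P$ and of $P+\lambda$ lie in $B$, at distance more than $s+1$ from its complement;
* $H$ takes the value $H(X_0)$ on the roots of $P$;
* the roots of $P+\lambda$ are simple and more than $s$ apart.

By Hurwitz's theorem, $\mathcal A$ occurs if $f$ is uniformly close to $P_0$ on $B$. The power series for $f$ shows that this has positive probability.

On $\mathcal A$, define the entire functions
$$u=\lambda f/P,\qquad g=f+u=(P+\lambda)f/P .$$
The zero set $Z$ of $g$ consists of $\Phi\setminus B$ and the roots of $P+\lambda$. Almost surely these zeros are simple and $Z$ is generic. By (A3),
$$H(\Phi\cap S)-H(Z\cap S)=\kappa\qquad\text{for every square }S\supset B.\tag{4.5}$$

Define $\|h\|_*=\sup_zh^*(z)/\delta(z)^5$. We claim that, almost surely on $\mathcal A$, there is an $\varepsilon>0$ such that $Z$ has a matching with the zeros of every entire $\tilde g$ satisfying $\|\tilde g-g\|_*<\varepsilon$.

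Take $R$ from Lemma 4.5, for any fixed $\Lambda$ and $S$. Enlarge it so that $B\subset B_0(R-2)$ and $|\lambda/P(z)|\le1/2$ for $|z|>R-1$. At the points described in (b), $g^*\ge\delta^4/2>\delta^5$. So, if $\varepsilon\le1$, the function $\tilde g$ has no zero at these points, and it has exactly one zero in each $\mathbb D_x$ with $x\in Z$ and $|x|>R$.

Next take a disc containing $B_0(R+s+2)$ whose boundary avoids $Z$. For small $\varepsilon$, Hurwitz's theorem pairs the zeros of $g$ and $\tilde g$ in this disc, with arbitrarily small displacements. The two pairings agree where both are defined, and together they form a bijection.

It remains to check the relevant sets. One of diameter greater than $s+1$ has $t>s$ both before and after the displacement. Any other lies either outside $B_0(R)$, where (c) applies, or inside $B_0(R+s+1)$, where genericity applies once $\varepsilon$ is small. This proves the claim.

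**Step 4: realizing the move by resampling.** By (2.2) and the Borel–Cantelli lemma, $f^*(z)=O(1+|z|)$ almost surely. So $u^*(z)=O((1+|z|)^{1-m})$, and the reproducing formula $u(z)=\pi^{-1}\int_{\mathbb C}e^{z\bar w-|w|^2}u(w)\,dw$ holds. Let $u_\Lambda$ be the same integral taken over $\square_\Lambda$. Then
$$(u-u_\Lambda)^*(z)\le\pi^{-1}\int_{\mathbb C\setminus\square_\Lambda}e^{-|z-w|^2/2}u^*(w)\,dw .$$
Since $\delta(w)/\delta(z)\le(1+|z-w|)^A$ and $m>5A+1$,
$$\|u-u_\Lambda\|_*\le C\sup_{w\notin\square_\Lambda}u^*(w)/\delta(w)^5\to0\qquad\text{as }\Lambda\uparrow\mathbb Z^2 .$$

For finite $\Lambda$, (2.2) shows that $f'_\Lambda$ is a centered Gaussian element of the separable Banach space of entire $h$ with $h^*/\delta^5\to0$ at infinity, normed by $\|\cdot\|_*$. Its support is the closure of its Cameron–Martin space [6, Theorem 3.6.1]. The Cameron–Martin space consists of the functions $\int_{\square_\Lambda}e^{z\bar w-|w|^2/2}\phi(w)\,dw$ with $\phi\in L^2(\square_\Lambda)$, so it contains $u_\Lambda$. The support is a linear space that almost surely contains $f_\Lambda$. Hence it contains $f_\Lambda+u_\Lambda$. Now
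$$f^\Lambda-g=(f'_\Lambda-f_\Lambda-u_\Lambda)+(u_\Lambda-u).$$
So, almost surely on $\mathcal A$, the event $\|f^\Lambda-g\|_*<\varepsilon$ has positive conditional probability given $(f_v)$, for all large finite $\Lambda$.

There are only countably many finite $\Lambda$. Hence, for some deterministic $\Lambda$, the event
$$\mathcal E=\mathcal A\cap\{Z\text{ has a matching with }\Phi^\Lambda\}$$
has positive probability.

**Step 5: the lower bound.** Let $S\supset B_0(\ell)\supset B$ be a square. The probability that some disc $\mathbb D_x$, $x\in\Phi$, meets $\partial S$ is $O(\ell^{2-A})$, uniformly in $S$. If none does and $\mathcal E$ occurs, then $\Delta_\Lambda H(S)=\kappa$ by (4.5).

Approximate $\mathcal E$ by an event $\mathcal E'$ determined by $(f_v,f'_v)_{v\in\Lambda'}$, for a finite $\Lambda'\supset\Lambda$. In view of (4.3), we can fix $\mathcal E'$, $\Lambda'$ and $\ell$ so that
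$$\big|\mathbb E\{\mathbf 1_{\mathcal E'}\Delta_\Lambda H(S)\}\big|\ge c_0:=|\kappa|\,\mathbb P\{\mathcal E\}/2\qquad\text{for all squares }S\supset B_0(\ell).$$
The conditional expectation of $\Delta_\Lambda H(S)$ given $(f_v,f'_v)_{v\in\Lambda'}$ is a difference of two variables. Each has the law of
$$M_S=\mathbb E\{H(\Phi\cap S)\mid f_v:v\in\Lambda'\}.$$
Therefore $\mathsf{Var}M_S\ge c_0^2/4$.

Choose $\Theta(n)$ disjoint lattice translates $a+\Lambda'$ with $B_a(\ell)\subset W_n$. By lattice invariance, each variable $\mathbb E\{H(\Phi_n)\mid f_v:v\in a+\Lambda'\}$ has variance at least $c_0^2/4$. By independence, these variables, once centered, are the projections of $H(\Phi_n)$ onto mutually orthogonal subspaces of mean zero variables. Bessel's inequality gives $\mathsf{Var}H(\Phi_n)=\Omega(n)$. $\blacksquare$

## Appendix

This estimate was used in the proof of Lemma 4.5.

**Lemma A.1.** *Let $\Phi$ be the zero set of the GEF $f$. For every cell $\square_u$ and all small $\eta>0$,*
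$$\mathbb P\{\text{some }z\in\square_u\text{ has }\operatorname{dist}(z,\Phi)\ge\eta\text{ and }f^*(z)\le\eta^2/e\}\le C\eta^{1/2}.$$

*Proof.* By invariance take $u=0$, so that such a point $z$ has $|f(z)|\le\eta^2$. The variable $M=\sup_{B_0(3)}(|f'|+|f''|)$ has a finite fourth moment. At a cost of $C\eta^{1/2}$ in probability, assume that $M\le\eta^{-1/8}$.

Suppose that $|f'(z)|>\eta^{1/2}$. On the circle $|w-z|=\eta$,
$$|f(w)-f'(z)(w-z)|\le\eta^2+\eta^{15/8}<\eta^{3/2}<|f'(z)(w-z)| .$$
Rouché's theorem then gives a zero at distance less than $\eta$ from $z$, a contradiction.

So $|f'(z)|\le\eta^{1/2}$. Both $|f|$ and $|f'|$ are then at most $2\eta^{3/8}$ on $B_z(\eta^{1/2})$, a disc of area $\pi\eta$.

The covariance matrix of $(f(w),f'(w))$ has determinant $e^{2|w|^2}\ge1$, so this vector has a uniformly bounded density on $\mathbb C^2$. The set of $w\in B_0(3)$ at which both coordinates have modulus at most $2\eta^{3/8}$ therefore has expected area $O(\eta^{3/2})$. Markov's inequality completes the proof. $\blacksquare$
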